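\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\ph}{\partial_\heartsuit}
\newcommand{\tP}{\widetilde P}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\Pol}{\mathcal{P}ol}
\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[Orthogonal divided differences and Pfaffians]{Arbitrary orthogonal divided differences, $\tP$-polynomials, and multi-Schur Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}

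\begin{abstract}
We compute the image of $\tP_I\,Y_\alpha$ under $\p_w$ for every partition $I$, every Schubert polynomial $Y_\alpha$, and every element $w$ of an orthogonal Weyl group. The generating function of these images is one explicit Pfaffian times a product of linear factors. Lascoux and Pragacz treated one family of divided differences and Schur polynomials of bounded width. For their operators we also give finite formulas, one for all Schur polynomials and one for a basis of the whole polynomial ring. A formula for all their orthogonal Schubert polynomials follows.
\end{abstract}

\maketitle

\noindent{\bf Contents:} Introduction. \ 1.~Divided differences. \ 2.~Bases of polynomial rings and Pfaffians. \ 3.~Vertex operators. \ 4.~Applications to $\tP$-polynomials and orthogonal Schubert polynomials. \ Appendix: results in type B. \ References.

\section*{Introduction}

Since the work of Bernstein--Gel'fand--Gel'fand \cite{BGG} and Demazure \cite{D}, Schubert calculus on a flag variety can be carried out with the divided differences $\p_w$ acting on a polynomial ring. In type A, the Schubert polynomials $Y_\alpha$ of Lascoux and Sch\"utzenberger \cite{LS,M} form a basis on which the action of every $\p_w$ is known.

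For $SO(2n)$, Lascoux and Pragacz \cite{LP2}, following their study of the symplectic case \cite{LP1}, use the products $\tP_IY_\alpha$, where the $\tP_I$ are the symmetric polynomials of Pragacz and Ratajski \cite{PR}. Their main result \cite[Thm.~11]{LP2} concerns the operator
\[
\nabla^D_k(n)=(\ph\p_2\cdots\p_{n-1}\p_1\cdots\p_{n-2})\cdots(\ph\p_2\cdots\p_{n-2k+1}\p_1\cdots\p_{n-2k}).
\]
It says that if $I$ is strict with parts smaller than $n$, and
\[
\alpha=[\alpha_1\le\cdots\le\alpha_{2k}],\qquad \alpha_{2k}\le n-2k, \tag{$*$}
\]
then $\tP_IY_\alpha\nabla_k^D(n)$ is $0$ or $\pm\tP_J$, where $J$ results from erasing the numbers $n-i-\alpha_i$ in $I$. There are three restrictions here: the operator is special, $Y_\alpha$ is a Schur polynomial, and its width is bounded. In type B, the same paper goes one unit past the bound \cite[Thm.~9]{LP2}, and allows nonsymmetric $Y_\alpha$ for the longest operator of the family \cite[Thm.~18]{LP2}.

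Our main Theorem~\ref{main} removes all three restrictions. It gives $\tP_I\,Y_\alpha\,\p_w$, for all $I$, $\alpha$ and $w$, by extraction of coefficients from a single Pfaffian multiplied by linear factors. Theorem~\ref{coord} gives the coordinates of the result in a basis over the invariants, hence the full matrix of every $\p_w$.

For $\nabla_k^D(n)$ we also prove two formulas with no extraction of coefficients. Theorem~\ref{schur} treats Schur polynomials of any width. It has at most $2^{2k-1}$ terms, and under $(*)$ it reduces to the theorem of Lascoux and Pragacz. Theorem~\ref{mono} extends their erasing rule to a basis of the whole polynomial ring. These formulas contain signs, and we do not claim that they are free of cancellation. A rule with a single term is impossible in general (Example~\ref{exschur}).

The proof has two steps. We first cut a divided difference of type D into rows $s_0\p_1\cdots\p_{m-1}$. We then let the rows act on the Cauchy kernel, which contains all the $Y_\alpha$ at once. The kernel keeps its shape under each row, and the row adds one line to a Pfaffian.

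The Pfaffians in question are the multi-Schur Pfaffians of Kazarian \cite{K}. Ikeda, Mihalcea and Naruse \cite{IMN} and Anderson and Fulton \cite{AF} showed that such Pfaffians give the double Schubert polynomials of the longest and of the vexillary elements. These authors work in the ring of Billey and Haiman \cite{BH}, where the relations $\tQ_{i,i}=0$ are imposed. Tamvakis \cite{T} expanded the Schubert classes in the products $\tP_IY_\alpha$ modulo the invariants. Our identities hold in the polynomial ring itself. Among the earlier identities of this kind are a formula of Kresch and Tamvakis for $\tQ_I\ph$ \cite[Prop.~1]{KT}, and the Gysin formulas for Schur polynomials in \cite[Sect.~5]{PR} and \cite{DP}, which overlap with the case $f=1$, $n=2k$ of Theorem~\ref{schur}. The idea of treating these divided differences as vertex operators is due to \cite{LP1,LP2}.

\medskip
\noindent NOTATION AND CONVENTIONS.
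We follow \cite{LP2}. Operators are written to the right of their arguments and composed from left to right; a polynomial acts by multiplication. We fix $n\ge2$ and put $\X=\{x_1,\dots,x_n\}$, $\X^2=\{x_1^2,\dots,x_n^2\}$, $\Pol=\Z[\frac12][\X]$. The Weyl groups $\mathfrak S_n$, $\mathfrak B_n$, $\mathfrak D_n$ have rings of invariants $\Sym(n)$, $\Sym^B(n)$, $\Sym^D(n)$. The elementary and complete symmetric polynomials $e_i$, $h_i$ are taken in $\X$ unless other arguments are shown, and they vanish for $i\notin\N$. We put $\rho=[n-1,\dots,0]$ and $\rho(m)=(m,\dots,1)$. The sign $\subseteq$ denotes componentwise inequality, and $|\alpha|$ is the sum of the components of $\alpha$.

\section{Divided differences}

The reflection $s_i$ $(i\ge1)$ exchanges $x_i$ and $x_{i+1}$, and $s_0$ changes the sign of $x_1$. The group $\mathfrak D_n$ is generated by $s_\heartsuit=s_0s_1s_0$ and the $s_i$, $i\ge1$. An element $w\in\mathfrak B_n$ is coded by a vector $[w_1,\dots,w_n]$; right multiplication by $s_i$ exchanges $w_i$ and $w_{i+1}$, and by $s_0$ negates $w_1$. The simple divided differences are
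\begin{equation}
f\p_i=\frac{f-f^{s_i}}{x_i-x_{i+1}},\qquad f\p_0=\frac{f-f^{s_0}}{-x_1},\qquad f\ph=\frac{f-f^{s_\heartsuit}}{-x_1-x_2},
\end{equation}
and $\p_w$ is their product along a reduced word of $w$. We shall use the classical formula
\begin{equation}\label{hform}
x_1^d\,\p_1\cdots\p_{m-1}=h_{d-m+1}(x_1,\dots,x_m)\qquad(d\ge0).
\end{equation}

\begin{definition}
For $1\le m\le n$ let $T_m=s_0\p_1\cdots\p_{m-1}$. For a strict partition $M=(m_1>\cdots>m_r>0)\subseteq\rho(n)$ let
\[
\nabla_M=T_{m_1}\cdots T_{m_r},\qquad \mu_j=\#\{i:m_i>j\}\quad(1\le j\le n).
\]
\end{definition}

Note that $m_i+i-1\le n$ and $j+\mu_j\le n$. Since $\ph=s_0\p_1s_0$, and $s_0$ commutes with $\p_2,\p_3,\dots$, we have
\begin{equation}\label{pair}
T_aT_b=\ph\p_2\cdots\p_{a-1}\,\p_1\cdots\p_{b-1}\qquad(a\ge2).
\end{equation}
For instance, reading the array by rows,
\[
\nabla_{(5,4,2,1)}=\ \begin{matrix}s_0&\p_1&\p_2&\p_3&\p_4\\&s_0&\p_1&\p_2&\p_3\\&&s_0&\p_1&\\&&&s_0&\end{matrix}\ =(\ph\p_2\p_3\p_4\p_1\p_2\p_3)\,\ph .
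\]

\begin{lemma}\label{factor}
{\rm(i)} Let $w\in\mathfrak D_n$ have its negative components in the positions $m_1>\cdots>m_r$. Let $\sigma\in\mathfrak S_n$ consist of $|w_{m_1}|,\dots,|w_{m_r}|$ followed by the positive components of $w$ in their order. Then $\p_w=\p_\sigma\nabla_M$.

{\rm(ii)} We have $\nabla_k^D(n)=\nabla_{(n,n-1,\dots,n-2k+1)}$ and $\p_{[2k,\dots,1]}\nabla_k^D(n)=T_n^{2k}$.
\end{lemma}

\begin{proof}
On $\mathfrak D_n$, the function $\#\{i<j:w_i>w_j\}+\#\{i<j:w_i+w_j<0\}$ is the length \cite[Sect.~8.2]{BB}. On all of $\mathfrak B_n$ it is unchanged by $s_0$, and $s_i$ raises it by one if $w_i<w_{i+1}$. The word $s_0s_1\cdots s_{m-1}$ negates the first component and carries it to position $m$. Applying these words to $\sigma$ for $m=m_1,\dots,m_r$, we reach $w$, and each $s_i$, $i\ge1$, acts on an ascent. As $r$ is even, pairing the rows as in \eqref{pair} yields a reduced word of $w$. This gives (i).

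The first equality of (ii) follows from \eqref{pair}. The word $(s_0s_1\cdots s_{n-1})^{2k}$ also acts only on ascents, and leads from the identity to $w=[2k+1,\dots,n,-1,\dots,-2k]$. Hence $T_n^{2k}=\p_w$, and (i) gives the second equality.
\end{proof}

\begin{lemma}\label{shift}
Let $F$ be symmetric in $x_2,\dots,x_m$, and let $g(x_2,\dots,x_m)$ be a polynomial of degree at most $m-j$ in each $x_j$. Then
\[
F\,g(x_2,\dots,x_m)\,T_m=(F\,T_m)\;g(x_1,\dots,x_{m-1}).
\]
The same holds with $\p_0\p_1\cdots\p_{m-1}$ in place of $T_m$.
\end{lemma}

\begin{proof}
Both $s_0$ and $\p_0$ commute with $g(x_2,\dots,x_m)$ and preserve the hypothesis on $F$, so it is enough to treat $\p_1\cdots\p_{m-1}$. The polynomial $F$ is a combination of $1,x_1,\dots,x_1^{m-1}$ with coefficients symmetric in $x_1,\dots,x_m$. It therefore suffices to show that
\[
x^\beta\,\p_1\cdots\p_{m-1}=\delta_{\beta_1,m-1}\;x_1^{\beta_2}\cdots x_{m-1}^{\beta_m}\qquad\text{for }\beta\subseteq[m-1,\dots,0].
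\]
This is trivial for $m=1$. For $m\ge2$, the polynomial $x_1^{\beta_1}x_2^{\beta_2}\p_1$ has degree at most $m-2$ in $x_2$, and its coefficient of $x_2^{m-2}$ is $\delta_{\beta_1,m-1}x_1^{\beta_2}$. Now apply the inductive hypothesis to $x_2,\dots,x_m$.
\end{proof}

\section{Bases of polynomial rings and Pfaffians}

For $\alpha\in\N^n$, let $Y_\alpha\in\Pol$ be the Schubert polynomial with code $\alpha$; final zeros of $\alpha$ may be omitted. For $\sigma\in\mathfrak S_n$, the image $Y_\alpha\p_\sigma$ is zero or a Schubert polynomial. If $\alpha=[\alpha_1\le\cdots\le\alpha_r]$, then $Y_\alpha$ is the Schur polynomial
\begin{equation}\label{jacobi}
Y_\alpha=x^{[\alpha_r+r-1,\dots,\alpha_2+1,\alpha_1]}\,\p_{[r,\dots,1]}.
\end{equation}

For $N\ge n$, let $\Pol_N$ consist of the elements of $\Pol$ of degree at most $N-i$ in each $x_i$. Every polynomial lies in some $\Pol_N$, and $Y_\alpha\in\Pol_N$ if $\alpha_i\le N-i$ for all $i$. Take indeterminates $u_1,\dots,u_N$ and put
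\begin{equation}
a_i(t)=\prod_{j=i+1}^N(1-u_jt),\qquad K=\prod_{i=1}^na_i(x_i).
\end{equation}
For $g\in\Pol$ and a power series $G$ in the $u_j$, put
\begin{equation}
\langle g\,|\,G\rangle=\CT_u\ g(1/u_1,\dots,1/u_n)\prod_{1\le i<j\le N}(1-u_i/u_j)\cdot G,
\end{equation}
where $\CT$ is the constant term. This is a finite linear combination, with numerical coefficients, of coefficients of $G$. The next lemma is a form of the Cauchy formula for Schubert polynomials (cf.\ \cite{M}).

\begin{lemma}\label{kernel}
For $g\in\Pol_N$ we have $\langle g\,|\,K\rangle=g$.
\end{lemma}

\begin{proof}
We may assume that $g=x^\alpha$ and that $n=N$, since additional variables $x_i$ can be set to zero afterwards. The polynomials $b_j(t)=t^{\alpha_j}\prod_{i<j}(t-x_i)$ have degree less than $N$, and
\[
\langle g\,|\,K\rangle=\CT_u\ \det(u_j^{l-1})\prod_jb_j(1/u_j)
\]
is the determinant of their coefficients. Its product with $\prod_{i<j}(x_j-x_i)$ is thus $\det(b_j(x_i))$. The last matrix is triangular, with determinant $x^\alpha\prod_{i<j}(x_j-x_i)$.
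\end{proof}

By a \emph{series} we mean a formal power series in the $u_j$ whose coefficients lie in $\Pol((z))$. We write $c=\sum_pc_pz^p$. Fractions such as $1/(1-u_j/z)$ are expanded in powers of $u_j$, and operators act coefficientwise. The basic examples are
\[
E=\prod_{j=1}^n(1+x_jz),\qquad H_m=\prod_{j=1}^m(1-x_jz)^{-1},\qquad H=H_n .
\]
The \emph{multi-Schur Pfaffian} of series $c^1,\dots,c^\nu$ is
\begin{equation}\label{defpf}
\Pf(c^1,\dots,c^\nu)=\CT_z\ \prod_ic^i(z_i)\prod_{i<j}\frac{1-z_j/z_i}{1+z_j/z_i},
\end{equation}
the fractions being expanded in powers of $z_j/z_i$. Each coefficient in $u$ is a finite sum. Appending $1$ or $E$ to the list does not change the value. By Schur's identity \cite{S}, for even $\nu$ the last product in \eqref{defpf} is the Pfaffian of its factors. Hence \eqref{defpf} is then the Pfaffian of the skew-symmetric matrix with entries
\begin{equation}\label{entry}
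\Pf(c^i,c^j)=c^i_0c^j_0+2\sum_{p>0}(-1)^pc^i_pc^j_{-p}\qquad(i<j).
\end{equation}
We need two more properties. First,
\begin{equation}\label{swap}
\Pf(\dots,c,d,\dots)+\Pf(\dots,d,c,\dots)=2\CT\bigl(c(-z)d(z)\bigr)\,\Pf(\dots),
\end{equation}
where $c,d$ are omitted on the right. Indeed, the perfect matchings which do not pair $c$ with $d$ cancel, and \eqref{entry} evaluates the others. Second, if $t$ is one of the formal variables and $\kappa=(1-t/z)/(1+t/z)$, then
\begin{equation}\label{absorb}
\Pf(c^1,\dots,c^\nu)\,E(-t)=\Pf\Bigl(\kappa c^1,\dots,\kappa c^\nu,\frac{E}{1+t/z}\Bigr).
\end{equation}
To see this, take the constant term in $z_{\nu+1}$ on the right. This evaluates the factors other than $1/(1+t/z_{\nu+1})$ at $z_{\nu+1}=-t$, and the $\kappa(z_i)$ cancel.

For $\gamma\in\Z^\ell$ put
\[
\tQ_\gamma=\Pf(z^{-\gamma_1}E,\dots,z^{-\gamma_\ell}E),\qquad Q'_\gamma=\Pf(z^{-\gamma_1}H,\dots,z^{-\gamma_\ell}H).
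\]
By \eqref{entry}, for a partition $I$ the polynomial $\tQ_I$ is that of \cite{PR} and \cite[(2.7), (2.8)]{LP2}. If $I$ has $\ell$ nonzero parts, $\tP_I=2^{-\ell}\tQ_I$. We have $\tQ_\gamma=0$ if $\gamma_\ell<0$, and \eqref{swap} gives the straightening rule
\begin{equation}\label{straight}
\tQ_{(\dots,p,q,\dots)}+\tQ_{(\dots,q,p,\dots)}=2(-1)^{(q-p)/2}e_{(p+q)/2}(\X^2)\,\tQ_{(\dots)},
\end{equation}
whose right side is zero for odd $p+q$.

The $\tQ_J$ with $J\subseteq\rho(n)$ strict form a basis of $\Sym(n)$ over $\Sym^B(n)$, and the products $x^\beta\tQ_J$ with $\beta\subseteq\rho$ form a basis of $\Pol$ over $\Sym^B(n)$. Those with $J\subseteq\rho(n-1)$ form a basis over $\Sym^D(n)$ \cite[Sect.~2]{LP2}. One passes from the first basis of $\Pol$ to the second by $\tQ_{(n,J)}=x_1\cdots x_n\tQ_J$, which is clear from \eqref{defpf}.

We now expand an arbitrary multi-Schur Pfaffian in the $\tQ_J$. Append $E$ if necessary to make $\nu$ even, and write $c^i=\theta^iE$. Write a strict $J\subseteq\rho(n)$ as $(j_1>\cdots>j_{2b}\ge0)$. Let $\Theta_J$ be the $\nu\times2b$ matrix $(\theta^i_{-j_l})$, let $A$ be the skew-symmetric matrix with
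\[
A_{ij}=\sum_{p=0}^ne_p(\X^2)\Pf(z^p\theta^i,z^p\theta^j)\qquad(i<j),
\]
and define
\begin{equation}
\Pf_J(c^1,\dots,c^\nu)=(-1)^b\operatorname{Pfaffian}\begin{pmatrix}A&\Theta_J\\-\Theta_J^t&0\end{pmatrix}.
\end{equation}

\begin{proposition}\label{expand}
We have $\Pf(c^1,\dots,c^\nu)=\sum_J\Pf_J(c^1,\dots,c^\nu)\,\tQ_J$, summed over the strict partitions $J\subseteq\rho(n)$.
\end{proposition}

\begin{proof}
Let $B$ be skew-symmetric with $B_{pq}=\tQ_{p,q}$ for integers $p>q$. Then $B_{pq}=0$ unless $0\le p,q\le n$. By \eqref{straight}, the only nonzero differences $\tQ_{p,q}-B_{pq}$ are $e_p(\X^2)$ at the place $(p,p)$ and $2(-1)^je_p(\X^2)$ at the places $(p-j,p+j)$, $j>0$. Hence
\[
\Pf(c^i,c^j)=\sum_{p,q}\theta^i_{-p}\theta^j_{-q}\tQ_{p,q}=A_{ij}+\sum_{p,q}\theta^i_{-p}\theta^j_{-q}B_{pq}\qquad(i<j).
\]
The rest is the usual minor summation for Pfaffians (cf.\ \cite{St,IW}). In the exterior algebra on $\epsilon_1,\dots,\epsilon_\nu$, put $\Omega=\sum_{i<j}A_{ij}\epsilon_i\epsilon_j$ and $\tau_p=\sum_i\theta^i_{-p}\epsilon_i$. Our Pfaffian is the coefficient of $\epsilon_1\cdots\epsilon_\nu$ in
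\[
\exp\Bigl(\Omega+\sum_{p>q}B_{pq}\tau_p\tau_q\Bigr)=\sum_J\tQ_J\,\exp(\Omega)\,\tau_{j_1}\cdots\tau_{j_{2b}},
\]
and the same coefficient in $\exp(\Omega)\tau_{j_1}\cdots\tau_{j_{2b}}$ is $\Pf_J$.
\end{proof}

\section{Vertex operators}

Call a series $c$ \emph{$m$-admissible} if it is symmetric in $x_1,\dots,x_m$ and
\[
c^{s_0}=c\cdot\frac{1-x_1z}{1+x_1z}.
\]
The series $E$ and $H_l$ $(l\ge m)$ are $m$-admissible, and so are their products with series free of $\X$. On Pfaffians of such series, $T_m$ acts like Jing's vertex operator \cite{J} at parameter $-1$.

\begin{proposition}\label{vertex}
Let $c^1,\dots,c^\nu$ be $m$-admissible, and let $b(t)\in\Z[t][[u_1,\dots,u_N]]$. Then
\[
\Pf(c^1,\dots,c^\nu)\;b(x_1)\,T_m=\Pf\bigl(z^{m-1}b(-1/z)H_m,\,c^1,\dots,c^\nu\bigr).
\]
\end{proposition}

\begin{proof}
Let $F$ be the Pfaffian on the left, and put
\begin{equation}\label{Ft}
F(t)=\Pf\Bigl(\frac{1-tz}{1+tz}\,c^1,\dots,\frac{1-tz}{1+tz}\,c^\nu\Bigr).
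\end{equation}
Each coefficient in $u$ is a polynomial in $t$, symmetric in $x_1,\dots,x_m$. We have $F(0)=F$ and $F(x_1)=F^{s_0}$. Write $b(-t)F(t)=\sum_dG_dt^d$. By \eqref{hform}, the left side equals
\[
\sum_dG_d\,h_{d-m+1}(x_1,\dots,x_m)=\CT_{z_0}\ z_0^{m-1}H_m(z_0)\,b(-1/z_0)\,F(1/z_0).
\]
This is \eqref{defpf} for the right side, written in the variables $z_0,z_1,\dots,z_\nu$.
\end{proof}

For each integer $p\le n-1$, define a $\Sym^B(n)$-linear operator on $\Sym(n)$ by
\[
\psi_p=(-1)^{n-1}x_1^{\,n-1-p}\,T_n .
\]
By Proposition~\ref{vertex}, it puts $(-z)^pH$ in front of any Pfaffian of $n$-admissible series. In particular it preserves $\Sym(n)$.

\begin{proposition}\label{psi}
Let $I=(i_1>\cdots>i_\ell>0)$, and put $i_{\ell+1}=0$.

{\rm(i)} For $0\le p\le n-1$, we have $\tP_I\psi_p=(-1)^{a-1}\tP_{I\smallsetminus p}$ if $p=i_a$ with $a\le\ell+1$, and $\tP_I\psi_p=0$ if there is no such $a$. Here $I\smallsetminus0=I$.

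{\rm(ii)} For $q>0$, we have $\tQ_I\psi_{-q}=(-1)^q\sum_{j\ge0}h_j(\X^2)\,\tQ_{(q-2j,I)}$.

{\rm(iii)} For all $p,q\le n-1$, we have $\psi_p\psi_q+\psi_q\psi_p=2(-1)^ph_{-(p+q)/2}(\X^2)$.
\end{proposition}

\begin{proof}
Since $H(-z)E(z)=1$, formula \eqref{entry} gives, for $p\ge0$ and $q>0$,
\[
\Pf((-z)^pH,z^{-q}E)=2\delta_{pq}-\delta_{p0}\,e_q,\qquad\Pf((-z)^pH,1)=\delta_{p0}.
\]
Expand the Pfaffian $\tQ_I\psi_p$ along its first row, after appending $1$ if $\ell$ is even. For $p>0$ this gives (i). For $p=0$ it gives $-\Sigma$ if $\ell$ is odd and $\tQ_I-\Sigma$ if $\ell$ is even, where $\Sigma=\sum_{a\le\ell}(-1)^{a-1}e_{i_a}\tQ_{I\smallsetminus i_a}$. For odd $\ell$, the sum $\Sigma$ is the expansion of $\tQ_{(I,0)}=\tQ_I$ along its last column. For even $\ell$, expanding each $\tQ_{I\smallsetminus i_a}$ in that way shows that the terms of $\Sigma$ cancel in pairs. So $\tQ_I\psi_0=(-1)^\ell\tQ_I$, which completes (i).

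Finally, $H(z)/E(z)=H(z)H(-z)=\sum_jh_j(\X^2)z^{2j}$. This gives (ii) by linearity, and (iii) by \eqref{swap}.
\end{proof}

We come to our main result.

\begin{theorem}\label{main}
Let $I=(i_1,\dots,i_\ell)$ be any partition with $\ell$ nonzero parts, let $M=(m_1>\cdots>m_r>0)\subseteq\rho(n)$, and let $N\ge n$. Put
\begin{equation}\label{ci}
c^i=z^{m_i-1}\,\frac{a_i(-1/z)}{a_{m_i+i-1}(1/z)}\,H_{m_i}\qquad(1\le i\le r),
\end{equation}
\begin{equation}\label{Phi}
\Phi_{I,M}=\prod_{j=1}^na_{j+\mu_j}(x_j)\cdot\Pf\bigl(c^r,\dots,c^1,z^{-i_1}E,\dots,z^{-i_\ell}E\bigr).
\end{equation}

{\rm(i)} We have $\tQ_I\,K\,\nabla_M=\Phi_{I,M}$.

{\rm(ii)} Let $w\in\mathfrak D_n$, with $\p_w=\p_\sigma\nabla_M$ as in Lemma~\ref{factor}. Let $g$ be any polynomial, for instance any $Y_\alpha$, and take $N$ such that $g\p_\sigma\in\Pol_N$. Then
\[
\tP_I\;g\;\p_w=2^{-\ell}\,\langle\,g\p_\sigma\,|\,\Phi_{I,M}\rangle .
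\]
\end{theorem}

\begin{example}
Take $n=N=4$, $I=\emptyset$ and $M=(4,2)$, so that $\nabla_M=\ph\p_2\p_3\p_1$. The product in \eqref{Phi} is $(1-u_4x_1)(1-u_4x_2)$, and
\[
c^1=(z+u_2)(z+u_3)(z+u_4)H_4,\qquad c^2=(z+u_3)\frac{1+u_4/z}{1-u_4/z}H_2 .
\]
We find $\Pf(c^2,c^1)=u_2u_3u_4\bigl(2(u_3+u_4)H_2(u_4)-u_3\bigr)$, and so
\[
K\,\ph\p_2\p_3\p_1=u_2u_3u_4\bigl(u_3+2u_4+u_3u_4(x_1+x_2)-u_3u_4^2\,x_1x_2\bigr).
\]
This records the images of all $24$ monomials $x^\alpha$ with $\alpha\subseteq\rho$. The last term says that $x_1^3x_2^2x_3$ goes to $-x_1x_2$.
\end{example}

\begin{proof}[Proof of the theorem]
We prove (i) by induction on $r$, the case $r=0$ being trivial. Let $m=m_r$ and $M'=(m_1,\dots,m_{r-1})$. We must apply $T_m$ to $\Phi_{I,M'}$. The Pfaffian $F$ occurring in $\Phi_{I,M'}$ has $m$-admissible entries. In the product in front of $F$, the factors with $j>m$ commute with $T_m$ and are the same for $M'$ and $M$. With $a=a_{m+r-1}$, the other factors are
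\begin{equation}\label{split}
\prod_{j=1}^ma_{j+r-1}(x_j)=\Bigl[a(-x_1)a(x_2)\cdots a(x_m)\Bigr]\cdot\Bigl[\,\prod_{j=2}^m\frac{a_{j+r-1}(x_j)}{a(x_j)}\Bigr]\cdot\frac{a_r(x_1)}{a(-x_1)} .
\end{equation}

The reflection $s_0$ turns the first bracket into $a(x_1)\cdots a(x_m)$, which commutes with $\p_1,\dots,\p_{m-1}$. The second bracket is a polynomial of degree $m-j$ in $x_j$. By Lemma~\ref{shift} it passes through $T_m$ and becomes $\prod_{j<m}a_{j+r}(x_j)/a(x_j)$. Together the two brackets contribute
\[
a_{1+r}(x_1)\cdots a_{m-1+r}(x_{m-1})\cdot a_{m+r-1}(x_m)=\prod_{j=1}^ma_{j+\mu_j}(x_j).
\]
It remains to apply $T_m$ to $F\,a_r(x_1)/a(-x_1)$. By Proposition~\ref{vertex}, this puts $c^r$ in front of the entries of $F$. This proves (i).

Since $\tQ_I$ is symmetric, $\tQ_I\,g\,\p_w=\tQ_I\,(g\p_\sigma)\,\nabla_M$. The functional $\langle g\p_\sigma\,|\,\cdot\,\rangle$ commutes with $\tQ_I$ and with $\nabla_M$. Applying it to (i) and using Lemma~\ref{kernel}, we obtain (ii).
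\end{proof}

For $\nabla_k^D(n)$ and Schur polynomials, the variables $u_j$ can be avoided.

\begin{theorem}\label{schur}
Let $1\le k\le n/2$, and let $\alpha=[\alpha_1\le\cdots\le\alpha_{2k}]\in\N^{2k}$, with no bound on $\alpha_{2k}$. Put $p_i=n-i-\alpha_i$. For every $f\in\Sym(n)$,
\begin{equation}\label{schurf}
f\,Y_\alpha\,\nabla_k^D(n)=\sum_S(-1)^{\sum_{i\in S}i}\;\bigl(f\,Q'_{\lambda(S)}\bigr)\prod_{i\notin S}\psi_{p_i}.
\end{equation}
Here $S$ runs over the subsets of even cardinality of $\{i:p_i\le0\}$, and $\lambda(S)$ lists the numbers $-p_i$, $i\in S$, in decreasing order. The operators $\psi_{p_i}$ are applied in order of decreasing $i$.
\end{theorem}

If $\alpha_{2k-1}\le n-2k$, then only $S=\emptyset$ occurs, whatever $\alpha_{2k}$ may be. Under $(*)$, all $p_i$ are moreover nonnegative. For $f=\tP_I$, Proposition~\ref{psi}(i) then erases $p_{2k}<\cdots<p_1$ from $I$ in this order, or gives zero. The sign is $(-1)^{s-2k}=(-1)^s$, where $s$ is the sum of their positions in $(i_1,\dots,i_\ell,0)$. This is \cite[Thm.~11]{LP2}.

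\begin{example}\label{exschur}
Let $n=6$, $k=1$ and $\alpha=[5,5]$, so that $p_1=0$ and $p_2=-1$. The right side of \eqref{schurf} is $f\psi_{-1}\psi_0-fe_1$. For $f=\tQ_{(4,2)}$, the first term is $\tQ_{(4,2,1)}$, by Proposition~\ref{psi} and \eqref{straight}. The coefficient of $t$ in \eqref{absorb} gives $fe_1=2\tQ_{(5,2)}+2\tQ_{(4,3)}+\tQ_{(4,2,1)}$. Hence
\[
\tP_{(4,2)}\,Y_{[5,5]}\,\nabla_1^D(6)=-2\tP_{(5,2)}-2\tP_{(4,3)}.
\]
\end{example}

\begin{proof}[Proof of the theorem]
Put $r=2k$. For $a\in\N$ let
\[
\xi_a=x_1^aT_n=(-1)^{n-1}\psi_{n-1-a},\qquad \xi'_a=(-1)^a\xi_a=s_0\,x_1^a\,\p_1\cdots\p_{n-1}.
\]
For $d\in\N^r$ and $S\subseteq\{1,\dots,r\}$, let $G_S$ be the image of $1$ under the $\xi'_{d_i}$, $i\in S$, applied in order of decreasing $i$. Define
\[
U(f,d)=f\,x^d\,T_n^r,\qquad V(f,d)=\sum_{\#S\text{ even}}(-1)^{\sum_{i\in S}i}\,(fG_S)\prod_{i\notin S}\xi_{d_i},
\]
where the $\xi_{d_i}$ are applied in order of increasing $i$. We show that $U=V$ in three steps.

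\smallskip
1. \emph{Both functions change sign when $d_i$ and $d_{i+1}$ are exchanged.} For $U$ this follows from Lemma~\ref{factor}(ii), because $x^d\p_{[r,\dots,1]}$ is alternating in $d$. In $V(f,d)+V(f,ds_i)$, a term in which $S$ contains exactly one of $i,i+1$ cancels the term of the other sum in which these two elements are exchanged. The remaining sets come in pairs $S$ and $S\cup\{i,i+1\}$, with opposite signs. By Proposition~\ref{psi}(iii), $\xi_a\xi_b+\xi_b\xi_a$ is multiplication by an element of $\Sym^B(n)$, which is zero when $a+b$ is odd. It therefore equals $\xi'_a\xi'_b+\xi'_b\xi'_a$ and commutes with all our operators. So the contributions of the two sets of each pair cancel.

\smallskip
2. \emph{If $d_1\ge n$, then both $W=U$ and $W=V$ satisfy}
\[
\sum_{j=0}^n(-1)^j\,W(fe_j,[d_1-j,d_2,\dots,d_r])=0 .
\]
We use $\sum_j(-1)^je_jx_1^{d_1-j}=0$. This settles $U$ at once. It also settles the terms of $V$ with $1\notin S$, where $\xi_{d_1-j}$ is the first operator applied to $fe_jG_S$. If $1\in S$, then $\xi'_{d_1-j}$ is the last operator in $G_S$. As $e_j$ commutes with $\p_1\cdots\p_{n-1}$, we have $\sum_j(-1)^j\xi'_{d_1-j}\,e_j=0$, and these terms also add up to zero.

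\smallskip
3. \emph{If $n>d_1>\cdots>d_r$, then $U=V$.} Here $d_i\le n-i$, so repeated use of Lemma~\ref{shift} gives $U=f\xi_{d_1}\cdots\xi_{d_r}$. If $S\ne\emptyset$, its largest element $i$ is at least $2$. Then $\xi'_{d_i}$ sends $1$ to $h_{d_i-n+1}=0$, so $G_S=0$.

\smallskip
Now $U=V$ follows by induction on $|d|$: by Step 1 we may assume $d$ strictly decreasing, and then Step 2 or Step 3 applies.

Finally take $d_{r+1-i}=\alpha_i+i-1=n-1-p_i$. By \eqref{jacobi} and Lemma~\ref{factor}(ii), $U(f,d)$ is the left side of \eqref{schurf}. In $V$, replace each index $i$ by $r+1-i$. Since $S$ and its complement have even cardinality, the sign of $S$ is unchanged and the factors $(-1)^{n-1}$ cancel. The operator $\xi'_{n-1-p}=(-1)^p\psi_p$ puts $z^pH$ in front of a Pfaffian, so $G_S$ becomes $Q'_{\lambda(S)}$. This vanishes if its last index is negative, that is, if $p_i>0$ for some $i\in S$.
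\end{proof}

\section{Applications to $\tP$-polynomials and orthogonal Schubert polynomials}

We first extend the erasing rule to nonsymmetric factors.

\begin{theorem}\label{mono}
Let $M=(m_1>\cdots>m_r>0)\subseteq\rho(n)$. Let $\alpha\in\N^n$ satisfy $\alpha_j\le m_i+i-1-j$ whenever $i\le r$ and $i<j\le m_i+i-1$. Put $p_i=m_i-1-\alpha_i$. For every $f\in\Sym(n)$,
\begin{multline}\label{monof}
f\,x^\alpha\,\nabla_M=(-1)^{|M|-r}\prod_{j\notin M}x_j^{\alpha_{j+\mu_j}}\\
\times\sum_{d}\ \prod_{i=1}^re_{d_i}(x_{m_i+1},\dots,x_n)\cdot\bigl(f\,\psi_{p_1+d_1}\cdots\psi_{p_r+d_r}\bigr),
\end{multline}
where the sum is over $d\in\N^r$ with $d_i\le n-m_i$.
\end{theorem}

For $\nabla_M=\nabla_k^D(n)$, the hypothesis reads $\alpha_j\le n-j$ for $j\ge2$. It holds for all $\alpha\subseteq\rho$, and then all $p_i$ are nonnegative. For strict $I$, each term $\tP_I\psi_{p_1+d_1}\cdots\psi_{p_r+d_r}$ is then $0$ or $\pm\tP_J$, by Proposition~\ref{psi}(i). Thus \eqref{monof} computes $\nabla_k^D(n)$ on the whole basis $\tP_Ix^\alpha$ of $\Pol$ by erasing parts. The hypothesis also holds for $\alpha=0$ and every $M$.

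\begin{example}
For $n=3$, $M=(3,2)$ and $\alpha=[2,0,0]$, we get
\[
\tP_{(2,1)}\,x_1^2\,\ph\p_2\p_1=-\tP_{(2,1)}\psi_0\psi_1-x_3\cdot\bigl(\tP_{(2,1)}\psi_0\psi_2\bigr)=\tP_2-x_3\tP_1 .
\]
\end{example}

\begin{proof}[Proof of the theorem]
By $\Sym^B(n)$-linearity we may take $f=\tQ_I$. We apply the rows one at a time. Just before $T_{m_i}$ we have a Pfaffian of $m_i$-admissible series, times a monomial in which $x_l$ has exponent $\alpha_{l+i-1}$ for $l\le m_i$. By hypothesis, this exponent is at most $m_i-l$ for $l\ge2$. Lemma~\ref{shift} moves these exponents one place to the left and leaves $x_{m_i}$ with exponent $0$. Proposition~\ref{vertex} absorbs $x_1^{\alpha_i}$ and adds the entry
\[
z^{m_i-1}(-1/z)^{\alpha_i}H_{m_i}=(-1)^{m_i-1}\sum_{d_i}e_{d_i}(x_{m_i+1},\dots,x_n)\,(-z)^{p_i+d_i}H .
\]
After $r$ steps the monomial is the one in \eqref{monof}. Expanding the final Pfaffian by multilinearity gives the sum.
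\end{proof}

Next we compute coordinates for arbitrary $M$ and $g$. Keep the notation of Theorem~\ref{main}, and take new indeterminates $v_1,\dots,v_{n+r}$. We adjoin $v_1^{\pm1},\dots,v_n^{\pm1}$ to the coefficients and treat the other $v_j$ like the $u_j$. Let $t_1,\dots,t_L$ be the list $u_{n+1},\dots,u_N,v_{n+1},\dots,v_{n+r}$, and put
\[
\kappa_l=\prod_{j>l}\frac{1-t_j/z}{1+t_j/z},\qquad \varepsilon^l=\frac{\kappa_l\,E}{1+t_l/z}.
\]
Let $\hat c^{\,i}$ be the series \eqref{ci} with $H_{m_i}$ replaced by $H\prod_{m_i<j\le n}(1-z/v_j)$. For strict $J\subseteq\rho(n)$ define
\begin{multline}
\Gamma_J=\CT_v\prod_{i<j\le n+r}\Bigl(1-\frac{v_i}{v_j}\Bigr)\prod_{i<j\le n}(1-v_jx_i)\prod_{j+\mu_j<l\le n}\Bigl(1-\frac{u_l}{v_j}\Bigr)\\
\times\Pf_J\bigl(\kappa_0\hat c^{\,r},\dots,\kappa_0\hat c^{\,1},\kappa_0z^{-i_1}E,\dots,\kappa_0z^{-i_\ell}E,\varepsilon^1,\dots,\varepsilon^L\bigr).
\end{multline}

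\begin{theorem}\label{coord}
In the situation of Theorem~\ref{main}{\rm(ii)},
\[
\tQ_I\,g\,\p_w=\sum_J\langle\,g\p_\sigma\,|\,\Gamma_J\rangle\;\tQ_J ,
\]
and each $\langle g\p_\sigma\,|\,\Gamma_J\rangle$ is a combination of the $x^\beta$, $\beta\subseteq\rho$, with coefficients in $\Sym^B(n)$. This is therefore the expansion in the basis $x^\beta\tQ_J$.
\end{theorem}

\begin{proof}
In \eqref{Phi}, write $H_{m_i}=H\prod_{j>m_i}(1-x_jz)$ and
\[
\prod_ja_{j+\mu_j}(x_j)=\prod_{l=n+1}^NE(-u_l)\prod_{j+\mu_j<l\le n}(1-u_lx_j).
\]
Replace $x_j$ by a new variable $y_j$ in the displayed factors $1-x_jz$ and $1-u_lx_j$, leaving $E$ and $H$ alone. We obtain a polynomial in $y_1,\dots,y_n$ of degree at most $n+r-j$ in $y_j$, whose value at $y=x$ is $\Phi_{I,M}$. We compute this value by Lemma~\ref{kernel}, with the variables $v_1,\dots,v_{n+r}$ in place of the $u_j$. The kernel is
\[
\prod_{i<j\le n}(1-v_jx_i)\prod_{l=n+1}^{n+r}E(-v_l).
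\]
Now bring $E(-t_1),\dots,E(-t_L)$ into the Pfaffian, in this order, by \eqref{absorb}, and apply Proposition~\ref{expand}. The result is $\Phi_{I,M}=\sum_J\Gamma_J\tQ_J$, and Theorem~\ref{main} gives the formula.

The quotient by $E$ of each argument of $\Pf_J$ depends on $\X$ only through $H/E=\sum_jh_j(\X^2)z^{2j}$. So $\Pf_J$ has coefficients in $\Sym^B(n)$. The remaining factor $\prod_{i<j\le n}(1-v_jx_i)$ involves only the $x^\beta$ with $\beta\subseteq\rho$.
\end{proof}

The orthogonal Schubert polynomials of \cite[(4.6)]{LP2} are $X^D_w=x^\rho\,\tP_{\rho(n-1)}\,\p_{w_0^Dw}$, where $w_0^D$ is the longest element of $\mathfrak D_n$. They are evaluated there for maximal Grassmannian $w$. Theorem~\ref{main}, taken at $u=0$ and with $N=n$ respectively, gives the two parts of the following statement.

\begin{corollary}
{\rm(i)} Let $\p_w=\p_\sigma\nabla_M$. Then $\tQ_I\p_w=0$ unless $\sigma$ is the identity, in which case
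\[
\tQ_I\,\p_w=\Pf\bigl(z^{m_r-1}H_{m_r},\dots,z^{m_1-1}H_{m_1},z^{-i_1}E,\dots,z^{-i_\ell}E\bigr).
\]

{\rm(ii)} For any $w\in\mathfrak D_n$, let $\p_{w_0^Dw}=\p_\sigma\nabla_M$, and let $Y_\beta=x^\rho\p_\sigma$. Then, with $N=n$,
\[
X_w^D=2^{1-n}\,\langle\,Y_\beta\,|\,\Phi_{\rho(n-1),M}\rangle .
\]
\end{corollary}

So one Pfaffian yields the $n!$ orthogonal Schubert polynomials that share the same $M$.

\section*{Appendix: results in type B}

Put $T_m^B=\p_0\p_1\cdots\p_{m-1}$ and $\nabla_M^B=T^B_{m_1}\cdots T^B_{m_r}$. For $w\in\mathfrak B_n$, define $\sigma$ and $M$ as in Lemma~\ref{factor}; now $r$ may be odd. In the word used there, each $s_0$ negates a positive component and each other letter acts on an ascent. The word is thus reduced in $\mathfrak B_n$, and the divided difference of type B is $\p_w=\p_\sigma\nabla_M^B$.

\begin{theorem}
Theorems~\ref{main} and~\ref{coord} hold for $\nabla_M^B$ and all $w\in\mathfrak B_n$, provided that $z^{m_i-1}$ is replaced by $z^{m_i}$ in \eqref{ci}.
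\end{theorem}

\begin{proof}
Only the inductive step of Theorem~\ref{main}(i) changes, and we keep its notation. The second bracket in \eqref{split} is handled by Lemma~\ref{shift} as before. The rest of \eqref{split} is $\Pi\,b(x_1)$, where $\Pi=a(x_1)\cdots a(x_m)$ and $b=a_r/a=\sum_db_dt^d$ has degree $m-1$. With $F(t)$ as in \eqref{Ft}, write
\[
F(t)\,a_r(-t)/a(t)=\sum_dG_dt^d .
\]
The $G_d$ are symmetric in $x_1,\dots,x_m$, and $G_0=F=Fb_0$. Hence
\[
\Pi\,F\,b(x_1)\,\p_0=\Pi\sum_{d\ge1}(G_d-Fb_d)\,x_1^{d-1}.
\]
By \eqref{hform}, the operator $\p_1\cdots\p_{m-1}$ kills the terms with $d<m$, and with them all the $b_d$. It leaves $\Pi\sum_dG_d\,h_{d-m}(x_1,\dots,x_m)$. As in Proposition~\ref{vertex}, this sum is the Pfaffian obtained by putting $z^mH_m\,a_r(-1/z)/a(1/z)$ in front of the entries of $F$.
\end{proof}

The symplectic divided difference is $-\frac12\p_0$. The same formulas, multiplied by $(-2)^{-r}$, therefore hold in type C.

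\end{document}
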